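\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sm}{\mathsf m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
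\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\title{Ground State Energy of Dilute Quantum Gases in 1D\\ to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional bosons or fermions of arbitrary spin, with a repulsive, compactly supported pair potential that may depend on the spins. We prove that the ground state energy equals that of a gas of hard rods, up to a relative error of third order in the gas parameter. The length of the rods is the ground state energy per site of a spin chain, and the order of the error is optimal. This establishes the second-order term conjectured by Agerskov, Reuvers and Solovej, and supplies the lower bound for matrix-valued potentials that they left open.
\end{abstract}

\section{Introduction}
When a quantum gas is dilute, the first few terms of its ground state energy are expected to depend on the interaction only through the scattering length. In three dimensions, this has been proved to second order for bosons \cite{YY,FS} and for fermions \cite{GHNS}. In one dimension, results for general potentials have stopped at first order. This paper proves the second order.

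Consider $N$ particles in $[0,L]$, at density $\rho=N/L$, with Hamiltonian
\begin{equation}\label{H}
H=-\sum_{i=1}^N\partial_i^2+\sum_{i<j}V_{ij}(x_j-x_i).
\end{equation}
For hard rods of length $a$, the ground state energy in the thermodynamic limit is \cite{Gir60}
\begin{equation}\label{rods}
N\frac{\pi^2}{3}\frac{\rho^2}{(1-\rho a)^2}=N\frac{\pi^2}{3}\rho^2\big(1+2\rho a+3(\rho a)^2+\dots\big).
\end{equation}
The Lieb--Liniger gas \cite{LL}, with $V=2c\delta$ and scattering length $a=-2/c$, has the same three terms, which suggests that they are universal \cite{Ast}. Agerskov, Reuvers and Solovej \cite{ARS1} proved the first two terms for spinless particles with general repulsive potentials, and posed the third as an open problem. For spinless fermions, Lauritsen and Seiringer \cite{LS} proved an upper bound with relative error $(\rho a)^{22/13}$, which is still larger than the term in question.

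For particles with spin, the scattering length is a Hermitian matrix $\sA$ acting on the spins of two colliding particles. If the particles are numbered from left to right and $A_k$ denotes $\sA$ acting on spins $k$ and $k+1$, the relevant length $a$ is the ground state energy per site of the chain $\sum_kA_k$. Such effective chains were first found for contact interactions; see \cite{Vol,Deu} and the references in \cite{ARS2}. The main theorem of \cite{ARS2} gives the first two terms of \eqref{rods}, with this $a$, for fermions with a scalar potential. Its relative error is $(\rho r)^{6/5}+N^{-1}$, where $r$ bounds the range of $V$ and the norm of $\sA$. For matrix-valued potentials, \cite{ARS2} proves an upper bound, and a lower bound for one contact interaction. Section~2.4 of that paper asks for the general lower bound, and whether the term $3(\rho a)^2$ remains correct in the presence of spin. We answer both questions affirmatively, with relative error $(\rho r)^3+N^{-1}$.

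To see where the difficulty lies, suppose that the $A_k$ commute. In a joint eigenspace, the gas resembles a system of rods of different lengths. Its energy depends only on the total length $\sum_kA_k$, and minimizing over the spins gives \eqref{rods}. In reality, $[A_k,A_{k+1}]$ is of order $r^2$, which is the order of the term that we want to compute. However, this commutator is anti-Hermitian. We arrange both bounds so that it drops out of the energy, leaving terms of order $r^3$.

Section~\ref{sec:results} states the results and outlines the proofs. Section~\ref{sec:matrix} defines the scattering length matrix and fixes conventions. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, independently of each other.

\section{Main results}\label{sec:results}
\subsection{The ground state energy of the dilute spin-$J$ gas}
Let $\cK_N=(\C^{2J+1})^{\otimes N}$. Write $P_S$ and $P_A$ for the projections onto the symmetric and antisymmetric subspaces of $\cK_2$, so that $\mathsf X=P_S-P_A$ exchanges the two spins.

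\begin{assumption}\label{ass}
The potential has the form $V=M(x)\,d\nu(x)$. Here $\nu$ is an even positive Borel measure, not necessarily finite, supported in $[-R_0,R_0]$. The Borel function $M$ takes values in the positive semidefinite operators on $\cK_2$, and $M(-x)=\mathsf XM(x)\mathsf X$.
\end{assumption}

This includes hard cores, contact interactions and the matrix-valued potentials of \cite{ARS2}. The energy functional is
\begin{equation}\label{functional}
\cE(\Psi)=\int_{[0,L]^N}\sum_i|\partial_i\Psi|^2+\sum_{i<j}\ip{\Psi}{V_{ij}(x_j-x_i)\Psi},
\end{equation}
where the integration against $\nu$ is performed last. It is defined on the functions in $H^1([0,L]^N;\cK_N)$ that are symmetric (bosons) or antisymmetric (fermions) under the simultaneous exchange of positions and spins.

Let $\sA$ be the scattering length matrix of $V$ (Definition~\ref{def:A}). Let $\lambda_n$ be the lowest eigenvalue of $\sum_{k=1}^{n-1}A_k$ on $\cK_n$, and put
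\[
a=a(\sA):=\lim_{n\to\infty}\lambda_n/n.
\]

\begin{theorem}[Main result]\label{main}
There are universal constants $c_*,C>0$ with the following property. Consider spin-$J$ bosons or fermions with a potential satisfying Assumption~\ref{ass}, and with Dirichlet, Neumann or Robin boundary conditions with non-negative parameter. Let $r>0$ satisfy $r\geq\max(R_0,\|\sA\|)$, and assume $\rho r\leq c_*$. Then, for every $N\geq1$, the ground state energy satisfies
\begin{equation}\label{maineq}
\Big|E(N,L)-N\frac{\pi^2}{3}\frac{\rho^2}{(1-\rho a)^2}\Big|\leq CN\rho^2\Big((\rho r)^3+\frac1N\Big).
\end{equation}
\end{theorem}

It suffices to prove the upper bound for Dirichlet conditions (Theorem~\ref{upper}) and the lower bound for Neumann conditions (Theorem~\ref{lower}), since the Robin energies lie in between.

A scalar potential has even- and odd-wave scattering lengths $a_e\leq a_o$. Its scattering length matrix is $a_eP_A+a_oP_S$ for fermions and $a_eP_S+a_oP_A$ for bosons. Let $\epsilon^{\rm LS}_J=a(P_S)$ be the energy per site of the Lai--Sutherland chain \cite{Sut75}. We obtain the expansions proposed in \cite{ARS1,ARS2}.

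\begin{corollary}\label{cor}
For an even, repulsive, compactly supported scalar potential and $\rho r\leq c_*$,
\[
E(N,L)=N\frac{\pi^2}{3}\rho^2\Big(1+2\rho a+3(\rho a)^2+\mathcal O\big((\rho r)^3+N^{-1}\big)\Big),
\]
where $a=a_e+(a_o-a_e)\epsilon_J^{\rm LS}$ for fermions and $a=a_e$ for bosons. For spin-$1/2$ fermions, $a=\ln(2)a_e+(1-\ln2)a_o$.
\end{corollary}

\begin{remark}[Optimality]\label{sharp}
Hard rods show that the exponent $3$ in Corollary~\ref{cor} is optimal for every $J$ and for both statistics. The term $N^{-1}$ is needed because the Dirichlet and Neumann energies differ at that order. The exponent is also optimal in the stronger form \eqref{maineq}. Indeed, the thermodynamic energy per particle of the Lieb--Liniger gas is (see e.g.\ \cite{LHM})
\[
\frac{\pi^2}{3}\rho^2\Big((1-\rho a)^{-2}+\frac{4\pi^2}{15}(\rho|a|)^3+\mathcal O\big((\rho a)^4\big)\Big),\qquad a=-2/c .
\]
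\end{remark}

\begin{remark}
For fermions with $V=2c\delta$, the strong-coupling expansion has been computed from the Bethe equations \cite{GMW}. Corollary~\ref{cor} gives its second-order term without assuming that the ground state of the gas is a Bethe state.
\end{remark}

\subsection{Ideas used in the proof}
For the upper bound, we take the free Fermi ground state and translate particle $i$ by the operator $U_i=\sum_{k<i}A_k$, as in the solution of the hard-rod gas. The $U_i$ do not commute, so the order matters. We translate the rightmost particle first and the leftmost last. The result solves the free Schr\"odinger equation exactly and satisfies exact Dirichlet conditions at both walls. Its error at a collision involves only the momenta of nearby particles. After inserting the scattering solution at short distances, we can write the excess energy as a sum of surface terms of order $r^3$ each. This works for about $(\rho r)^{-3}$ particles, which is enough for a box decomposition.

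For the lower bound, we use Dyson's lemma \cite{Dys} to pass to contact interactions, and keep a fraction of the energy to pay for close pairs. These two steps follow \cite{ARS2}, as does the idea of using a free Fermi state with lengthened gaps in a ground state substitution. We carry out that substitution with operator-valued gaps. The classical three-body identity behind the Calogero--Sutherland ground state \cite{Sut71} then holds up to an error of order $r^3$. This error is singular when three particles meet. We control it by an Agmon-type estimate \cite{Agm}, whose input comes from an induction on the particle number.

\subsection{The ground state energy of the Lieb--Liniger--Heisenberg model}
In this model \cite{Gir06}, $J=1/2$ and the spins are labelled by position. Following \cite{ARS2}, we define it by the functional
\begin{equation}\label{LLH}
\int_{\{0<x_1<\dots<x_N<L\}}|\nabla\Psi|^2+\sum_{k=1}^{N-1}\int_{\{x_k=x_{k+1}\}}\ip{\Psi}{(c'P_A^{k,k+1}+cP_S^{k,k+1})\Psi},\qquad c,c'>0,
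\end{equation}
with no condition on $\Psi$ at the faces $\{x_k=x_{k+1}\}$.

\begin{theorem}\label{thmLLH}
The estimate \eqref{maineq} holds for \eqref{LLH}, with $\sA=-\frac2{c'}P_A-\frac2cP_S$ and $r=2/\min(c,c')$.
\end{theorem}

\subsection{Open problems}
We do not determine the third-order term. By Remark~\ref{sharp}, it differs from that of hard rods, and we expect it to involve the effective range and double commutators of the $A_k$. We also do not treat potentials without compact support, for which the first order is known in the scalar case \cite{ARS1,ARS2}.

\section{Matrix-valued potentials}\label{sec:matrix}
Let $\cM=\operatorname{ran}P_A$ for fermions and $\cM=\operatorname{ran}P_S$ for bosons. In integrals over a half-line or over an ordered sector, an atom of $V$ at $0$ counts with half its weight. For $R>R_0$ and $\xi\in\cK_2$, let
\[
q_R(\xi)=\min\Big\{\int_0^R|\varphi'|^2+\tfrac12\ip{\varphi}{V\varphi}\ :\ \varphi\in H^1,\ \varphi(0)\in\cM,\ \varphi(R)=\xi\Big\}.
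\]
The minimum is finite, since $\varphi$ may vanish on $[0,R_0]$. It is attained by Fatou's lemma and the compactness of $H^1\subset C[0,R]$. The minimizer is unique by strict convexity, and it is linear in $\xi$. We write it as $F_R(g)\xi$.

\begin{definition}\label{def:A}
If the quadratic form $q_R$ is positive definite, the \emph{scattering length matrix} $\sA$ is defined by $q_R(\xi)=\ip{\xi}{(R-\sA)^{-1}\xi}$. Otherwise we set $\|\sA\|=\infty$.
\end{definition}

For $R'>R$, we have $q_{R'}(\xi)=\min_{\xi'}\big(q_R(\xi')+|\xi-\xi'|^2/(R'-R)\big)$, so the matrices of these forms satisfy $q_{R'}^{-1}=q_R^{-1}+R'-R$. Hence $\sA$ does not depend on $R$. It agrees with the matrix defined in \cite{ARS2}, by restriction to the half-line. The definition contains Dyson's lemma: if $\varphi(0)\in\cM$, then
\begin{equation}\label{dyson}
\int_0^R|\varphi'|^2+\tfrac12\ip{\varphi}{V\varphi}\geq\ip{\varphi(R)}{(R-\sA)^{-1}\varphi(R)}.
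\end{equation}
By expanding in a basis, \eqref{dyson} extends to functions with values in $\cK_2\otimes\mathcal H$ for any separable Hilbert space $\mathcal H$. This justifies its use on families of slices. For $R\geq3r$, we also have
\begin{equation}\label{Fbound}
|F_R(g)\xi|\leq|\xi|+(Rq_R(\xi))^{1/2}\leq3|\xi|,\qquad0\leq g\leq R.
\end{equation}

Removing one bond from the chain gives $|\lambda_{n+m}-\lambda_n-\lambda_m|\leq\|\sA\|$. By Fekete's lemma, the limit $a(\sA)$ exists, and
\begin{equation}\label{fekete}
|\lambda_n-na(\sA)|\leq\|\sA\|,\qquad|a(\sA)|\leq\|\sA\|,\qquad|a(\sA)-a(\sB)|\leq\|\sA-\sB\|.
\end{equation}

\paragraph{Conventions.} We work on the sector $\Omega_L=\{0<x_1<\dots<x_N<L\}$, and from now on $\cE$ denotes the integral over $\Omega_L$. We call $g_k=x_{k+1}-x_k$ the gap of the \emph{bond} $k$. A function in $H^1(\Omega_L;\cK_N)$ extends to a bosonic or fermionic $H^1$ function precisely if, on each face $\{g_k=0\}$, the spins $k,k+1$ lie in $\cM$. Integrals over $\{g_k=\text{const}\}$ use the measure $d\sigma$ with $dx=dg_k\,d\sigma$, and likewise when several gaps are fixed. The derivative with respect to $g_k$ at fixed midpoint is $\dd_k=\frac12(\partial_{k+1}-\partial_k)$, and
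\begin{equation}\label{split}
|\partial_k\Psi|^2+|\partial_{k+1}\Psi|^2=2|\dd_k\Psi|^2+\tfrac12|(\partial_k+\partial_{k+1})\Psi|^2.
\end{equation}
We choose the unit of length so that
\[
L=N(1+a).
\]
Then $r$ is comparable to $\rho r$, and \eqref{maineq} becomes $|E(N,L)-\pi^2N/3|\leq C(1+Nr^3)$. Throughout, $r$ is smaller than a universal constant, and $C$ denotes universal constants.

\section{Upper bound}\label{sec:upper}
\begin{theorem}[Upper bound in Theorem~\ref{main}]\label{upper}
$E^{\rm Dirichlet}(N,L)\leq\frac{\pi^2}{3}N+C(1+Nr^3)$.
\end{theorem}

Until Section~\ref{sec:full}, we consider $n$ particles in a box of length $\ell$, where
\begin{equation}\label{box}
1\leq n\leq c_0r^{-3},\qquad\ell=n(1+a)-2r,\qquad\Lambda:=\ell-\lambda_n,
\end{equation}
and $c_0$ is a small universal constant. By \eqref{fekete}, $|\Lambda-n|\leq3r$.

\subsection{Preparatory facts about the free Fermi ground state}
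Let $\phi_j(x)=\sqrt{2/\Lambda}\sin(j\pi x/\Lambda)$ for $1\leq j\leq n$, and let $u(x)=\det[\phi_j(x_i)]$, regarded as a function on all of $\R^n$. Then
\[
\int_{\Omega_\Lambda}u^2=1,\qquad-\Delta u=E_Fu,\qquad E_F=\frac{\pi^2}{\Lambda^2}\sum_{j=1}^nj^2\leq\frac{\pi^2}{3}n+C.
\]
Let $b_1,\dots,b_n$ be fermionic annihilation operators, with vacuum $|0\rangle$ and filled state $|F\rangle$, and put $b(x)=\sum_j\phi_j(x)b_j$. Up to a sign, $u(x)=\langle0|b(x_1)\cdots b(x_n)|F\rangle$. The derivatives of $b$ satisfy $\|b^{(t)}(x)\|\leq2(2\pi)^t$.

Our trial state samples $u$ slightly outside the ordered sector, so we need weighted norms. Let
\[
\theta=1_{(0,\infty)},\qquad\eta(g)=\frac1{2\cosh(g/2r)},\qquad K=1000,\qquad K'=4K+12.
\]
For a set $M$ of at most two bonds and a $\cK_n$-valued function $\varphi$ on $\R^n$, define
\[
\|\varphi\|_M^2=\int_{\{x_1>0,\ x_n<\ell\}}\prod_{k\in M}\frac{\eta(g_k)}r\prod_{k\notin M}(\theta+K\eta)(g_k)\,|\varphi|^2.
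\]
For a scalar function $f$, define $\nn f_M$ in the same way, with $\Lambda$ and $K'$ in place of $\ell$ and $K$.

\begin{lemma}\label{cluster}
Let $q\leq4$. For $y\in\R^q$, let $B(y)$ be a linear combination of products of $q$ annihilation operators. Given \emph{marked} labels $\mathbf i=(i_1<\dots<i_q)$, put
\[
f_{\mathbf i}(x)=\langle0|B(x_{i_1},\dots,x_{i_q})\prod_{i\notin\mathbf i}b(x_i)|F\rangle.
\]
Then, with $y_0=0$ and $y_{q+1}=\Lambda$,
\begin{equation}\label{clustereq}
\sum_{\mathbf i}\nn{f_{\mathbf i}}_\emptyset^2\leq C\int_{\R^q}\|B(y)\|^2\prod_{j=0}^qe^{-(y_j-y_{j+1})_+/8r}\,dy.
\end{equation}
If the sum is restricted to $i_{j+1}=i_j+1$ for one given $j$, the integrand may be multiplied by $e^{-(y_{j+1}-y_j)_+/2}$. Moreover, $\nn{u1_{\R^n\setminus\Omega_\Lambda}}_\emptyset^2\leq Cnr^3$.
\end{lemma}
\begin{proof}
Expand $\prod_k(\theta+K'\eta)(g_k)$, and let $T$ be the set of bonds that carry a factor $K'\eta$. Put $\beta=\sum_{k\in T}|g_k|$. The bonds in $T$ join the labels into groups of consecutive labels. Call a group a \emph{block} if it has at least two elements or contains a marked label. Fix the ordered list of blocks, that is, their sizes and the places of the marked labels in them. Fix also the positions of the $m$ particles in the blocks.

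\emph{Particles outside the blocks.} The factors $\theta$ force these particles to lie, in increasing order, in intervals $I_0,I_1,\dots$. The intervals lead from $0$ to the first block, from the last particle of each block to the first particle of the next, and from the last block to $\Lambda$. They may overlap. We sum over the number of particles in each interval and integrate over their positions. By the multinomial theorem, the result is $\ip{\Phi}{\mathsf b^{\otimes(n-m)}\Phi}$. Here $\Phi$ is obtained by applying the operators of the blocks to $|F\rangle$, and $\mathsf b\geq0$ is the $n\times n$ matrix with entries $\sum_i\int_{I_i}\phi_j\phi_{j'}$.

On antisymmetric tensors, each eigenvalue of $\mathsf b^{\otimes(n-m)}$ is a product of all but $m$ eigenvalues of $\mathsf b$. Since $t\leq e^{t-1}$, it is at most $e^{m+\operatorname{tr}(\mathsf b-1)}$. The intervals $I_i$ and the steps $x_k\to x_{k+1}$, $k\in T$, form a path from $0$ to $\Lambda$. The density $\varrho=\sum_j\phi_j^2\leq4$ has integral $n$ along this path, so $\operatorname{tr}(\mathsf b-1)\leq4\beta$.

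\emph{The blocks.} The path moves backwards by at most $\beta$ in total. Hence all blocks lie in $[-\beta,\Lambda+\beta]$, and $\sum_j(y_j-y_{j+1})_+\leq\beta$. Since $b(y)^2=0$, we have $\|b(y)b(y')\|\leq C|y-y'|$. It follows that $\|\Phi\|\leq C^m\|B(y)\|\prod|g|$, with one gap $g$ from each unmarked block.

We now use $\prod_{k\in T}\eta(g_k)\leq e^{-\beta/2r}$. One factor $e^{-\beta/8r}$ gives the product in \eqref{clustereq}. Another absorbs $e^{4\beta}$ and the factor $(1+2\beta/\Lambda)^{n/2}\leq e^{2\beta}$ that comes from the range of the block positions. The remaining factor $e^{-\beta/4r}$ is used to integrate over the gaps. An unmarked block of size $m'\geq2$ then contributes at most $\Lambda C^{m'}r^{m'+1}$, and the sum of this over $m'$ is at most $Cnr^3$. Each unmarked member of a marked block contributes a factor $Cr$, so the sum over the shapes of the marked blocks is bounded. There are at most $2^{j+q}$ ways to place $j$ unmarked blocks among the marked ones. The series $\sum_j(2Cnr^3)^j$ converges for small $c_0$, which proves \eqref{clustereq}. For $q=0$, the terms with $j\geq1$ add up to at most $Cnr^3$, and the term $T=\emptyset$ is supported in $\Omega_\Lambda$. This proves the last claim.

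Finally, suppose that $i_{j+1}=i_j+1$. If this bond is in $T$, then $|y_{j+1}-y_j|\leq\beta$, and the extra factor costs only $e^{\beta}$. Otherwise, the interval $I=(y_j,y_{j+1})$ contains no particles and may be omitted from $\mathsf b$. This lowers $\operatorname{tr}\mathsf b$ by $\int_I\varrho\geq|I|/2-C$. The last inequality holds because the partial sums of $\sum_j\sin(jt)/j$ are uniformly bounded.
\end{proof}

Let $v_k=u/g_k$. The function $u$ is proportional to $\prod_i\sin\frac{\pi x_i}\Lambda\prod_{i<j}\big(\cos\frac{\pi x_i}\Lambda-\cos\frac{\pi x_j}\Lambda\big)$. The partial fraction expansion of the cotangent therefore gives
\begin{equation}\label{partial}
\partial_kv_k=\sum_\zeta v_{k,\zeta},\qquad v_{k,\zeta}:=v_k/\zeta.
\end{equation}
Here $\zeta$ runs over the affine functions $x_k\pm x_j-2m\Lambda$ ($j\neq k$) and $x_k-m\Lambda$, with $m\in\mathbb Z$ summed symmetrically, and $x_k-x_{k+1}$ is omitted. The functions $v_k$ and $v_{k,\zeta}$ are entire. If $\zeta=x_k-x_j$, let $I(\zeta)$ be the set of bonds between the labels $k$ and $j$. For all other $\zeta$, let $I(\zeta)$ be the set of all bonds.

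\begin{lemma}\label{free}
For integers $s,t\geq0$, and with each sum restricted to the $k$ for which the indices exist,
\begin{gather}
\sum_k\nn{\partial_{k-1}^s\partial_k^tv_k}_{\{k\}}^2\leq C^{s+t+1}n,\qquad\sum_k\nn{\partial_k^tv_k}^2_{\{k-2,k\}}\leq C^{t+1}n,\label{f1}\\
\sum_k\big(\nn u_{\{k\}}^2+\nn{\dd_k^2u}_{\{k\}}^2\big)\leq Cnr^2,\qquad\sum_k\big(\nn{g_k\dd_kv_k}_{\{k\}}^2+\nn u^2_{\{k,k+1\}}\big)\leq Cnr^4,\label{f2}\\
\sum_{k,\zeta}\nn{v_{k,\zeta}}_{\{k\}}^2\leq Cn,\qquad\sum_{k,\zeta}\sum_{l\in I(\zeta)}\nn{\partial_l^tv_{k,\zeta}}_{\{k\}}^2\leq C^{t+1}n\log(2n).\label{f3}
\end{gather}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{cluster}, marking the two particles of each bond in $M$ and every other particle that appears in a derivative or in $\zeta$. For $k\in M$, we use $\eta(g)/r\leq(\theta+K'\eta)(g)\,r^{-1}e^{-g_+/2r}$ and include the last two factors in $\|B\|^2$. By \eqref{clustereq}, each such gap is then integrated against $Cr^{-1}e^{-|g|/8r}$.

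As a function of $x_k$, $u$ vanishes at $x_{k+1}$ and at $x_k-\zeta$. Hence, up to a sign, $v_k$ and $v_{k,\zeta}$ arise from $u$ by replacing $b(x_k)$ by the divided differences $b[x_k,x_{k+1}]$ and $b[x_k,x_{k+1},x_k-\zeta]$. A divided difference is an average of a derivative of $b$, so its derivatives of order $t$ have norm at most $C^{t+1}$. This gives \eqref{f1}, where we use the extra decay in Lemma~\ref{cluster} for the adjacent labels $k-1,k$ when both are marked. For \eqref{f2}, note that the operators $B$ for $u$, $\dd_k^2u$ and $\dd_kv_k$ are odd under $x_k\leftrightarrow x_{k+1}$, so their norms are at most $C|g_k|$. Likewise, $\|b(x_k)b(x_{k+1})b(x_{k+2})\|\leq C|g_k||g_{k+1}|$.

For \eqref{f3}, we apply the Leibniz rule to $(y-y'')\,b[y,y',y'']=b[y,y']-b[y',y'']$ and find that $\|B\|\leq C^{t+1}/(1+|\zeta|)$. Consider first $\zeta=x_k-x_j$. The integral of $(1+|\zeta|)^{-2}$ over both positions is at most $Cn$. An additional marked label $l$ between $k$ and $j$ contributes a factor $C(1+|\zeta|)$ by \eqref{clustereq}, and the integral becomes at most $Cn\log(2n)$. For the remaining $\zeta$, the integrals of $(1+|\zeta|)^{-2}$ over the one or two positions involved add up to at most $C\log(2n)$. In this case, the additional label contributes a factor $Cn$.
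\end{proof}

\subsection{Constructing a trial state}
\subsubsection{Translating the particles}
Let $U_i=\sum_{k<i}A_k$, and let $\chi$ be a normalized vector with $U_n\chi=\lambda_n\chi$. For a scalar function $f$ on $\R^n$, define
\[
\hat f=\cU_{n+1}(f\chi),\qquad\cU_l:=e^{-U_1\partial_1}e^{-U_2\partial_2}\cdots e^{-U_{l-1}\partial_{l-1}}.
\]
By the spectral theorem, each $\cU_l$ is a finite sum of translations with matrix coefficients. It is unitary on $L^2(\R^n;\cK_n)$ and commutes with derivatives. Since $U_1=0$ and $U_n\chi=\lambda_n\chi$, the values of $\hat f$ on $\{x_1>0,\,x_n<\ell\}$ depend only on those of $f$ on $\{x_1>0,\,x_n<\Lambda\}$. For the same reason, the function $\psi:=\hat u$ satisfies
\begin{equation}\label{helm}
-\Delta\psi=E_F\psi,\qquad\psi=0\quad\text{on }\{x_1=0\}\cup\{x_n=\ell\}.
\end{equation}
We have $\cU_{n+1}x_i=(x_i-\cU_iU_i\cU_i^{-1})\,\cU_{n+1}$, and $\cU_{i+1}U_i\cU_{i+1}^{-1}=\cU_iU_i\cU_i^{-1}$. Consequently,
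\begin{equation}\label{comm}
\widehat{x_1f}=x_1\hat f,\qquad\widehat{g_kf}=(g_k-A_k-\Delta_k)\hat f,\qquad\Delta_k:=\cU_{k+1}A_k\cU_{k+1}^{-1}-A_k.
\end{equation}
The point of our ordering is that $\cU_k$ acts only on the spins $1,\dots,k-1$, and so commutes with $A_k$. Let $\sJ_k=[A_{k-1},A_k]$, with $\sJ_1=0$. Note that $\sJ_k^*=-\sJ_k$ and $\|\sJ_k\|\leq2r^2$.

\begin{lemma}\label{transfer}
For measurable $f$, we have $\|\hat f\|_M\leq C\nn f_M$. For entire $f$, we have $\Delta_1\hat f=0$, and for $k\geq2$,
\begin{align}
\|\Delta_k\hat f\|_M&\leq Cr\sum_{t\geq1}(4r)^t\nn{\partial_k^tf}_M,\label{t1}\\
\|\Delta_k\hat f+\sJ_k\widehat{\partial_kf}\|_M&\leq Cr\sum_{s+t\geq2}(4r)^{s+t}\nn{\partial_{k-1}^s\partial_k^tf}_M.\label{t2}
\end{align}
\end{lemma}
\begin{proof}
\emph{Commutators.} Let $O$ act only on the spins $l,\dots,n$. Then $\ad_{U_l}^tO$ acts only on spins with label at least $l-t$, so it commutes with all but $t+1$ terms of $U_l$. As in \cite{Ara}, it follows that $\|\ad^t_{U_l}O\|\leq t!(2r)^t\|O\|$. Summing the exponential series, we find for $|\beta|\leq1/4r$
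\begin{equation}\label{araki}
\|e^{\beta\ad_{U_l}}\ad_{U_l}^tO\|\leq2\,t!\,(4r)^t\|O\|,\qquad\|e^{-\beta U_k}e^{\beta U_{k+1}}\|\leq e^{2r|\beta|}\leq2.
\end{equation}
The second bound follows from the first, with $O=A_k$ and $t=0$, by differentiating in $\beta$.

\emph{Weights.} Use the coordinates $x_1,g_1,\dots,g_{n-1}$, and let $D_k=\partial/\partial g_k$. Since $\partial_i=D_{i-1}-D_i$ for $i\geq2$, with $D_n=0$, we have
\[
\cU_{n+1}=G_1\cdots G_{n-1},\qquad G_k=e^{U_kD_k}e^{-U_{k+1}D_k}.
\]
The unitary $G=G_k$ acts only on the spins and on the variable $g=g_k$. Conjugation with $e^{\beta g}$ replaces $D_k$ by $D_k-\beta$, so \eqref{araki} gives
\begin{equation}\label{gate}
\|e^{\beta g}Ge^{-\beta g}\|\leq2\quad\text{for }|\beta|\leq1/4r.
\end{equation}
In particular, $Ge^{\pm g/2r}G^*\leq4e^{\pm g/2r}$. For positive weights $w_1,w_2$, the inequalities $Gw_2^{-1}G^*\leq w_1^{-1}$ and $G^*w_1G\leq w_2$ are equivalent, as both say that $\|w_1^{1/2}Gw_2^{-1/2}\|\leq1$. With $\vartheta=(1+e^{-g/2r})^{-1}$, we obtain
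\[
G^*\eta G\leq4\eta,\qquad G^*\vartheta G\leq\big(1+\tfrac14e^{-g/2r}\big)^{-1}\leq\theta+8\eta.
\]
Since $\theta\leq\vartheta+\eta$, this gives $G^*(\theta+K\eta)G\leq\theta+K'\eta$, without any constant in front. Replace $f$ by zero outside $\{x_1>0,\,x_n<\Lambda\}$, and apply these inequalities to $G_1,G_2,\dots$ in turn. This proves the first claim.

\emph{Expansion.} For $O$ as above, $\cU_l$ commutes with $O$, and Taylor's formula gives
\begin{equation}\label{taylor}
(\cU_{l+1}O\cU_{l+1}^{-1}-O)\hat f=\sum_{t\geq1}\frac{(-1)^t}{t!}\,\cU_l(\ad_{U_l}^tO)\cU_l^{-1}\,\widehat{\partial_l^tf}.
\end{equation}
This vanishes for $l=1$. For $l\geq2$, the $t$-th term is formed like $\widehat{\partial_l^tf}$, except that $G_{l-1}$ is replaced by
\[
G'=\frac{(-1)^t}{t!}\,e^{U_{l-1}D_{l-1}}(\ad^t_{U_l}O)\,e^{-U_lD_{l-1}}.
\]
By \eqref{araki}, $G'$ satisfies \eqref{gate} with the constant $\kappa=4(4r)^t\|O\|$. As before, this gives $G'^*wG'\leq\kappa^2w$ for $w=\eta$ and $w=\vartheta$. Hence the $t$-th term has norm at most $C(4r)^t\|O\|\nn{\partial_l^tf}_M$. Taking $l=k$ and $O=A_k$ proves \eqref{t1}. The term $t=1$ is then $-\cU_k\sJ_k\cU_k^{-1}\widehat{\partial_kf}$. Applying \eqref{taylor} to it, with $l=k-1$ and $O=\sJ_k$, proves \eqref{t2}.
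\end{proof}

\subsubsection{The trial state}
Let $R=3r$, and choose a radius $R_k\in[R,2R]$ for each bond. Let $h$ be the piecewise linear function that equals $0$ on $(-\infty,6]$ and $1$ on $[7,\infty)$. We cut off triple collisions with
\[
\Theta(x)=\min_kh\big((g_k+g_{k+1})/R\big)\qquad(\Theta=1\text{ if }n\leq2).
\]
In what follows, $S$ ranges over the sets of bonds that contain no two adjacent bonds. Let
\[
\Sigma_S=\{x:\ x_1>0,\ x_n<\ell,\ g_k=R_k\text{ for }k\in S,\ g_k>R_k\text{ for }k\notin S\}.
\]
Suppose that $x$ is obtained from $y\in\Sigma_S$ by contracting each pair $(k,k+1)$, $k\in S$, about its midpoint to a distance $g_k\in[0,R_k]$. We then define
\begin{equation}\label{trial}
\Psi(x)=\prod_{k\in S}F_{R_k}(g_k)\,(\Theta\psi)(y),
\end{equation}
where $F_{R_k}$ acts on the spins $k,k+1$. The factors commute. We put $\Psi=0$ elsewhere.

Contracting a pair only enlarges the other gaps, so the regions belonging to different $S$ have disjoint interiors. The boundary of $\Sigma_S$ consists of three kinds of faces. At the walls, $\psi=0$. On $\{g_l=R_l\}$ with $l$ adjacent to $S$, we have $\Theta=0$. The remaining faces are the sets $\Sigma_{S\cup\{l\}}$, where the definitions match because $F_{R_l}(R_l)=1$. Hence $\Psi\in H^1(\Omega_\ell;\cK_n)$, it vanishes at the walls, and it satisfies the condition at $g_k=0$. On its support, only the pairs $(k,k+1)$ with $k\in S$ interact.

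\subsection{Proof of Theorem~\ref{upper}}
\subsubsection{Splitting the energy into parts and estimating them}
Let $\sm_k=\int_0^{R_k}F_{R_k}^*F_{R_k}$, acting on the spins $k,k+1$, and let $\sm_S=\prod_{k\in S}\sm_k$. By \eqref{Fbound}, $0\leq\sm_k\leq18R$. Put $\gamma_k=g_k-A_k$, and write $\nabla_S$ and $\Delta_S$ for the gradient and the Laplacian along $\Sigma_S$.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{ident}
\begin{aligned}
\cE(\Psi)-E_F\|\Psi\|^2={}&\sum_S\int_{\Sigma_S}|\nabla_S\Theta|^2\ip{\psi}{\sm_S\psi}+2\sum_k\sum_{S\ni k}\int_{\Sigma_S}\Theta^2\re\ip{\psi}{\sm_S\dd_k^2\psi}\\
&+2\sum_k\sum_{S\ni k}\int_{\Sigma_S}\Theta^2\re\ip{\gamma_k^{-1}\psi}{\sm_{S\setminus\{k\}}(\psi-\gamma_k\dd_k\psi)}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
In the region belonging to $S$, use \eqref{split} and integrate over the gaps $g_k$, $k\in S$. Since $F_{R_k}$ gives equality in \eqref{dyson}, this region contributes
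\[
\int_{\Sigma_S}\ip{\nabla_S(\Theta\psi)}{\sm_S\nabla_S(\Theta\psi)}-E_F\Theta^2\ip{\psi}{\sm_S\psi}+2\Theta^2\sum_{k\in S}\ip{\psi}{\sm_{S\setminus\{k\}}\gamma_k^{-1}\psi}.
\]
The first term equals $|\nabla_S\Theta|^2\ip{\psi}{\sm_S\psi}+\re\ip{\nabla_S(\Theta^2\psi)}{\sm_S\nabla_S\psi}$. We integrate by parts and use $-\Delta_S\psi=E_F\psi+2\sum_{k\in S}\dd_k^2\psi$, which follows from \eqref{helm}. The only boundary terms are $-2\int_{\Sigma_{S\cup\{l\}}}\Theta^2\re\ip{\psi}{\sm_S\dd_l\psi}$. Summing over $S$ gives \eqref{ident}, since $\gamma_k$ commutes with $\sm_{S\setminus\{k\}}$.
\end{proof}

\begin{lemma}\label{energy}
The radii $R_k$ can be chosen so that $\cE(\Psi)-E_F\|\Psi\|^2\leq C$.
\end{lemma}
\begin{proof}
Let the $R_k$ be independent and uniformly distributed in $[R,2R]$, and write $\mathbb E$ for the average. Averaging turns each constraint $g_l=R_l$ into the weight $R^{-1}1_{[R,2R]}(g_l)$. Since $36\cdot1_{[R,2R]}\leq K\eta$, any function $\varphi$ that is independent of the radii satisfies
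\begin{equation}\label{avg}
\mathbb E\sum_{S\ni k}2^{|S|}(18R)^{|S|-1}\int_{\Sigma_S}|\varphi|^2\leq C\|\varphi\|_{\{k\}}^2.
\end{equation}
If the sum is restricted to the sets $S$ that also contain $k-2$, the right side can be replaced by $Cr\|\varphi\|^2_{\{k-2,k\}}$. Below, we combine \eqref{avg} with the Cauchy--Schwarz inequality and Lemmas~\ref{free} and~\ref{transfer}.

\emph{The first two terms.} We have $|\nabla_S\Theta|^2\leq Cr^{-2}\sum_k1_{\{g_k+g_{k+1}\leq7R\}}$. The same averaging therefore bounds the first term in \eqref{ident} by $C\sum_k\|\psi\|^2_{\{k,k+1\}}\leq Cnr^4$. The second term is at most $Cr\sum_k\|\psi\|_{\{k\}}\|\dd_k^2\psi\|_{\{k\}}\leq Cnr^3$. Both estimates use \eqref{f2}.

\emph{The third term.} Since $u=g_kv_k$ and $\dd_ku=v_k+g_k\dd_kv_k$, \eqref{comm} gives
\[
\gamma_k^{-1}\psi=\hat v_k-\gamma_k^{-1}\Delta_k\hat v_k,\qquad\psi-\gamma_k\dd_k\psi=-\Delta_k\hat v_k-\gamma_k\widehat{g_k\dd_kv_k}.
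\]
On $\{R\leq g_k\leq2R\}$, we have $2r\leq\gamma_k\leq7r$. By \eqref{t1}, \eqref{t2}, \eqref{f1} and \eqref{f2}, on this set we can write
\[
\gamma_k^{-1}\psi=\hat v_k+e_k,\qquad\psi-\gamma_k\dd_k\psi=\sJ_k\widehat{\partial_kv_k}+e_k',
\]
with $\sum_k\|e_k\|^2_{\{k\}}\leq Cnr^2$ and $\sum_k\|e'_k\|^2_{\{k\}}\leq Cnr^6$. The terms containing $e_k$ or $e_k'$ thus contribute at most $Cnr^3$. It remains to estimate
\begin{equation}\label{second}
\mathbb E\sum_k\sum_{S\ni k}\int_{\Sigma_S}\big|\re\ip{\hat v_k}{O\,\widehat{\partial_kv_k}}\big|,\qquad O:=\sm_{S\setminus\{k\}}\sJ_k.
\end{equation}
The sets $S$ containing $k-2$ contribute at most $Cnr^3$, by $\|\sJ_k\|\leq2r^2$ and the second bound in \eqref{f1}.

For the other sets, $\sm_{S\setminus\{k\}}$ and $\sJ_k$ act on different spins, so $O^*=-O$. We expand $\partial_kv_k$ by \eqref{partial}. In the coordinates $x_1,g_1,\dots,g_{n-1}$, let $n_l$ be the coefficient of $g_l$ in $\zeta$. Then $|n_l|\leq2$, and $n_l=0$ unless $l\in I(\zeta)$. From $v_k=\zeta v_{k,\zeta}$ and \eqref{comm}, we get
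\[
\hat v_k=z\,\hat v_{k,\zeta}-\sum_ln_l\Delta_l\hat v_{k,\zeta},\qquad z:=\zeta(x)-\sum_ln_lA_l=z^*.
\]
Because $O$ is anti-Hermitian,
\[
\re\ip{z\hat v_{k,\zeta}}{O\hat v_{k,\zeta}}=\tfrac12\ip{\hat v_{k,\zeta}}{[z,O]\hat v_{k,\zeta}}.
\]
As $O$ acts on $2|S|+1$ spins, we have $\|[z,O]\|\leq Cr|S|\,\|O\|$. Therefore, pointwise,
\[
\big|\re\ip{\hat v_k}{O\,\widehat{\partial_kv_k}}\big|\leq C(18R)^{|S|-1}\sum_\zeta\Big(r^3|S|\,|\hat v_{k,\zeta}|^2+r^2\sum_{l\in I(\zeta)}|\Delta_l\hat v_{k,\zeta}|\,|\hat v_{k,\zeta}|\Big).
\]
By \eqref{avg}, \eqref{t1} and \eqref{f3}, the expression \eqref{second} is at most $Cnr^3+Cnr^4\log(2n)$. This is bounded by a constant, because $n\leq c_0r^{-3}$. Hence the average of \eqref{ident} is at most $C$, and some choice of radii does at least as well.
\end{proof}

\begin{lemma}\label{norm}
For every choice of radii, $\|\Psi\|^2\geq1/2$.
\end{lemma}
\begin{proof}
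On $\mathcal G=\{x_1>0,\ x_n<\ell,\ g_k>7R\text{ for all }k\}$, we have $\Psi=\psi=\hat u_1+\hat u_2$, where $u_1=u1_{\Omega_\Lambda}$ and $u_2=u-u_1$. Lemmas~\ref{cluster} and~\ref{transfer} give $\int_{\mathcal G}|\hat u_2|^2\leq Cnr^3$. The function $\hat u_1$ has norm $1$ in $L^2(\R^n;\cK_n)$, and it vanishes unless $x_1>0$ and $x_n<\ell$. By \eqref{gate} and \eqref{f2},
\[
\int_{\R^n\setminus\mathcal G}|\hat u_1|^2\leq C\sum_k\int e^{-g_k/2r}|\hat u_1|^2\leq C\sum_k\int_{\Omega_\Lambda}e^{-g_k/2r}u^2\leq Cnr^3.
\]
The claim follows if $c_0$ is small enough.
\end{proof}

\subsubsection{A full trial state}\label{sec:full}
Lemmas~\ref{energy} and~\ref{norm} show that $E^{\rm Dirichlet}(n,\ell)\leq\pi^2n/3+C$ under \eqref{box}. Write $N$ as a sum of at most $C(1+Nr^3)$ integers $1\leq n_j\leq c_0r^{-3}$. Since $L=\sum_jn_j(1+a)$, we can place boxes of lengths $n_j(1+a)-2r$ in $[0,L]$, at distance $2r>R_0$ from each other. The tensor product of the trial states in these boxes is an admissible function on $\Omega_L$, and different boxes do not interact. This proves Theorem~\ref{upper}.\qed

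\section{Lower bound}\label{sec:lower}
\begin{theorem}[Lower bound in Theorem~\ref{main}]\label{lower}
$E^{\rm Neumann}(N,L)\geq\frac{\pi^2}{3}N-C(1+Nr^3)$.
\end{theorem}

\subsection{Preparatory facts: contact interactions}
Let $R>0$ be small, and let $\sB$ be a Hermitian operator on $\cK_2$ with $\|\sB\|\leq R/2$. Write $B_k$ for $\sB$ acting on spins $k,k+1$. For arbitrary $n\geq1$ and $\ell>0$, and $\varphi\in H^1(\Omega_\ell;\cK_n)$, define
\[
\cR_{n,\ell}(\varphi)=\int_{\Omega_\ell}|\nabla\varphi|^2+\sum_{k=1}^{n-1}\int_{\{g_k=0\}}\ip{\varphi}{2(R-B_k)^{-1}\varphi}+\int_{\{x_1=0\}}|\varphi|^2+\int_{\{x_n=\ell\}}|\varphi|^2.
\]
We set $\cR_{0,\ell}=0$. Let $p=2\pi^2/3$, which is the pressure of the free Fermi gas at unit density, and put
\[
h_0=\pi^2+p\big(a(\sB)-R\big),\qquad C_0=\pi^2+2p.
\]
Define $\sigma_k=g_k+R$ for $1\leq k<n$, $\sigma_0=2x_1+1$ and $\sigma_n=2(\ell-x_n)+1$. Extend this to a sequence on $\mathbb Z$ with $\sigma_{-k}=\sigma_k=\sigma_{k+2n}$, and let $\tau_k=\sigma_k+\sigma_{k+1}$. We write $\langle\cdot\rangle$ for expectation values in $\varphi$.

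\begin{lemma}\label{barta}
For normalized $\varphi$,
\[
\cR_{n,\ell}(\varphi)+p\ell\geq nh_0-C_0-CnR^3\max_{k,l}\langle\sigma_k^{-2}\tau_l^{-3}\rangle.
\]
\end{lemma}
\begin{proof}
In this proof, let $\gamma_k=\sigma_k-B_k$ for $1\leq k<n$, $\gamma_0=\sigma_0$ and $\gamma_n=\sigma_n$, extended to $\mathbb Z$ in the same way as $\sigma_k$. These operators satisfy $\frac12\sigma_k\leq\gamma_k\leq\frac32\sigma_k$. Their sum over a period is $2\Lambda$, where now
\begin{equation}\label{Lam}
\Lambda:=\ell+1+\sum_{k=1}^{n-1}(R-B_k)\leq\ell+2+n\big(R-a(\sB)\big)
\end{equation}
by \eqref{fekete}. Define
\[
Y^-_{i,m}=\sum_{k=i-m}^{i-1}\gamma_k,\qquad Y^+_{i,m}=\sum_{k=i}^{i+m-1}\gamma_k,\qquad X_i=\sum_{m\geq1}\Big((Y^-_{i,m})^{-1}-(Y^+_{i,m})^{-1}\Big).
\]
For fixed $n$ and $\ell$, we have $Y^\pm_{i,m}=m\Lambda/n+\mathcal O(1)$. The series therefore converges, together with its derivatives, uniformly on $\overline{\Omega_\ell}$. The $X_i$ are Hermitian, $2n$-periodic in $i$, and $X_{1-i}=-X_i$.

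\emph{Completing the square.} Since $|\partial_i\varphi-X_i\varphi|^2\geq0$,
\[
|\partial_i\varphi|^2\geq\partial_i\ip{\varphi}{X_i\varphi}-\ip{\varphi}{(\partial_iX_i+X_i^2)\varphi}.
\]
We sum over $1\leq i\leq n$ and integrate. The boundary terms are the expectation values of $-(X_{k+1}-X_k)$ on $\{g_k=0\}$, of $-X_1$ on $\{x_1=0\}$ and of $X_n$ on $\{x_n=\ell\}$. We have $Y^-_{k+1,m+1}=\gamma_k+Y^-_{k,m}$ and $Y^+_{k,m+1}=\gamma_k+Y^+_{k+1,m}$, and the inverse is operator decreasing. Hence $X_{k+1}-X_k\leq2\gamma_k^{-1}$ for all $k$. For $k=0$ and $k=n$, this gives $X_1\leq1$ and $-X_n\leq1$ at the respective walls. All boundary terms are thus compensated by those in $\cR_{n,\ell}$, and
\begin{equation}\label{W}
\cR_{n,\ell}(\varphi)\geq\langle W\rangle,\qquad W:=-\sum_{i=1}^n(\partial_iX_i+X_i^2).
\end{equation}

\emph{The derivative term.} Up to an operator that does not depend on $x$, $Y^\pm_{i,m}$ is the distance from $x_i$ to another particle or to an image under repeated reflection. So $\mp\partial_iY^\pm_{i,m}$ is a scalar. It equals $1$ or $2$, unless $m$ is a multiple of $2n$, in which case it equals $0$. Therefore,
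\begin{equation}\label{div}
-\partial_iX_i\geq Q_i-\frac{\pi^2}{12}\Lambda^{-2},\qquad Q_i:=\sum_{m\geq1}\Big((Y^-_{i,m})^{-2}+(Y^+_{i,m})^{-2}\Big).
\end{equation}

\emph{The square.} For positive operators $Y,Y'$, and with $\{\cdot,\cdot\}$ the anticommutator, let
\[
D(Y,Y')=\{Y^{-1},Y'^{-1}\}-\{Y^{-1}+Y'^{-1},(Y+Y')^{-1}\}.
\]
This vanishes if $Y$ and $Y'$ commute. Truncate the series for $X_i$ and $Q_i$ at $m\leq m_0$, and sum $Q_i-X_i^2$ over a period. Each cross term in $X_i^2$ involves three particles, and we group these terms according to the middle one. This gives
\[
\sum_{i=1}^{2n}\Big[\sum_{m+m'\leq m_0}D(Y^-_{i,m},Y^+_{i,m'})+\sum_{m,m'\leq m_0<m+m'}\big\{(Y^-_{i,m})^{-1},(Y^+_{i,m'})^{-1}\big\}\Big].
\]
On the index set of the last sum, $\sum(mm')^{-1}=\sum_{m\leq m_0}m^{-2}$, and $\sum m^{-2}m'^{-1}\to0$ as $m_0\to\infty$. Since $(Y^\pm_{i,m})^{-1}=\frac nm\Lambda^{-1}+\mathcal O(m^{-2})$, the last sum tends to $\frac{\pi^2}3n^2\Lambda^{-2}$. Using the reflection symmetry and \eqref{div}, we conclude that
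\begin{equation}\label{Wbound}
W\geq\frac{\pi^2}3\Big(n^3-\frac n4\Big)\Lambda^{-2}-\frac12\sum_{i=1}^{2n}\sum_{m,m'\geq1}\big\|D(Y^-_{i,m},Y^+_{i,m'})\big\|.
\end{equation}
By the arithmetic-geometric mean inequality, $\frac{\pi^2}3(n-1)^3\Lambda^{-2}+p\Lambda\geq\pi^2(n-1)$. Together with \eqref{Lam}, this shows that the first term in \eqref{Wbound} is at least $nh_0-C_0-p\ell$.

\emph{The error.} Let $Y=Y^-_{i,m}$, $Y'=Y^+_{i,m'}$ and $\mu=m+m'$. Let $s$ and $s'$ be the corresponding sums of the scalars $\sigma_k$. With $Z=(Y+Y')^{-1}[Y,Y'](Y+Y')^{-1}$, direct multiplication gives
\[
Y^{-1}Y'^{-1}-Y^{-1}(Y+Y')^{-1}-(Y+Y')^{-1}Y'^{-1}=Y^{-1}ZY'^{-1}.
\]
Adding the adjoint and using $Z^*=-Z$, we find
\begin{equation}\label{D}
D(Y,Y')=Y^{-1}ZY'^{-1}-Y'^{-1}ZY^{-1}.
\end{equation}
Each of $Y$ and $Y'$ is a multiple of $2\Lambda$ plus a sum in which every $B_k$ occurs at most twice. Since $B_k$ commutes with $B_l$ for $|k-l|\neq1$, it follows that $\|[Y,Y']\|\leq CR^2\mu$. The right side of \eqref{D} vanishes if $Y^{-1}$ and $Y'^{-1}$ are replaced by $1/s$ and $1/s'$. As $\|Y^{-1}-1/s\|\leq mR/s^2$, and likewise for $Y'$, we obtain
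\[
\|D(Y,Y')\|\leq\frac{CR^3\mu}{ss'(s+s')^2}\Big(\frac ms+\frac{m'}{s'}\Big)\leq\frac{CR^3}{mm'\mu}\Big(\frac\mu{s+s'}\Big)^3\Big(\frac ms+\frac{m'}{s'}\Big)^2.
\]
By Jensen's inequality, $(m/s)^2$ and $(m'/s')^2$ are bounded by averages of the $\sigma_k^{-2}$. Similarly, $(\mu/(s+s'))^3$ is bounded by a constant times an average of the $\tau_l^{-3}$. The lemma follows because $\sum_{m,m'}(mm'(m+m'))^{-1}<\infty$.
\end{proof}

\begin{proposition}\label{contact}
There is a universal constant $C_1$ such that, with $h_*=h_0-C_1R^3$ and for $R$ small enough,
\[
\cR_{n,\ell}(\varphi)\geq(nh_*-C_0-p\ell)\|\varphi\|^2\qquad\text{for all }n\geq0,\ \ell>0\text{ and all }\varphi.
\]
\end{proposition}
\begin{proof}
We fix $C_1$ at the end, and take $R$ so small that $0<h_*<11$. The claim holds for $n=0$. Suppose that it holds for all particle numbers below $n$, but fails for $n$ and some $\ell$. Let $\varphi$ be a normalized ground state of $\cR_{n,\ell}$, with energy $e<nh_*-C_0-p\ell$.

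\emph{A local energy bound.} Let $I=\{k,\dots,k'\}$ consist of two or three consecutive particles. Let $\cR_I$ be the kinetic energy of these particles plus the contact terms between them. If we fix their positions, the other particles form two systems in $(0,x_k)$ and $(x_{k'},\ell)$. The contact terms with particles $k$ and $k'$ supply the required wall terms, because $2(R-\sB)^{-1}\geq1/R\geq1$. The induction hypothesis, which is unaffected by additional spin factors, gives
\[
\cR_{n,\ell}(\tilde\varphi)\geq\cR_I(\tilde\varphi)+\big((n-|I|)h_*-2C_0-p\ell\big)\|\tilde\varphi\|^2\qquad\text{for all }\tilde\varphi.
\]
For a real Lipschitz function $f$, the eigenvalue equation gives $\cR_{n,\ell}(f\varphi)=e\langle f^2\rangle+\langle|\nabla f|^2\rangle$. Combining the two statements, we get
\begin{equation}\label{agmon}
\cR_I(f\varphi)\leq(C_0+33)\langle f^2\rangle+\langle|\nabla f|^2\rangle.
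\end{equation}

\emph{Moments.} Let $I=\{l,l+1,l+2\}$, and consider $f\varphi$ as a function of $x_{l+1}\in(x_l,x_{l+2})$. Extend it linearly to zero over a length $R$ on both sides. The contact terms bound the kinetic energy of the extension, and the extended interval has length $\tau_l$. Hence $\cR_I(f\varphi)\geq\pi^2\langle\tau_l^{-2}f^2\rangle$. For $f=\tau_l^{-3/2}$, we have $|\nabla f|^2=\frac92\tau_l^{-5}$, so \eqref{agmon} yields
\[
\big(\pi^2-\tfrac92\big)\langle\tau_l^{-5}\rangle\leq C\langle\tau_l^{-3}\rangle\leq C\langle\tau_l^{-5}\rangle^{3/5}.
\]
Thus $\langle\tau_l^{-5}\rangle\leq C$ for $1\leq l\leq n-2$.

Next, let $I=\{k,k+1\}$. We extend $f\varphi$ in the same way, to the left in the variable $x_{k+1}$. Hardy's inequality then gives $\cR_I(f\varphi)\geq\frac14\langle\sigma_k^{-2}f^2\rangle$. Taking $f=\tau_l^{-3/2}$ and $f=1$ in \eqref{agmon}, we find $\langle\sigma_k^{-2}\tau_l^{-3}\rangle\leq C$ and $\langle\sigma_k^{-2}\rangle\leq C$. Every $\sigma_k$ or $\tau_l$ not covered by these estimates involves a wall gap, and is at least $1$. Hence $\langle\sigma_k^{-2}\tau_l^{-3}\rangle\leq C$ for all $k,l\in\mathbb Z$.

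Lemma~\ref{barta} now gives $e\geq nh_0-C_0-p\ell-C_2nR^3$, with a universal constant $C_2$ that does not depend on $C_1$. For $C_1=C_2$, this is a contradiction.
\end{proof}

\subsection{Proof of the lower bound (Theorem~\ref{lower})}
Let $R=3r$, and let $\Psi$ be an admissible function, normalized on $\Omega_L$. Let $\mathfrak r_i=\min_{j\neq i}|x_i-x_j|$, and let $S(x)=\{k:g_k<R\}$, which may now contain adjacent bonds. As in \cite{ARS2}, we split $\cE(\Psi)=\mathcal T+\cN$, where
\[
\mathcal T=\int_{\Omega_L}\sum_i1_{\{\mathfrak r_i\geq R\}}|\partial_i\Psi|^2,\qquad\cN=\int_{\Omega_L}\sum_i1_{\{\mathfrak r_i<R\}}|\partial_i\Psi|^2+\sum_{i<j}\ip{\Psi}{V_{ij}\Psi}.
\]

\subsubsection{The close pairs}
The next lemma uses the covering argument of \cite[Section~5.2.2]{ARS2}. That argument relies on a scalar lower bound for the potential, which we replace by \eqref{dyson}.

\begin{lemma}\label{pairs}
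$\int_{\Omega_L}|S(x)|\,|\Psi|^2\leq CR^2\cN$.
\end{lemma}
\begin{proof}
Extend $\Psi$ to $[0,L]^N$ by symmetry or antisymmetry. Fix $i$ and all coordinates other than $x_i$, and write $\varphi$ for $\Psi$ as a function of $x_i$. The set $\{\mathfrak r_i<R\}$ is the union of the intervals $I_j=(x_j-R,x_j+R)\cap[0,L]$, $j\neq i$. A minimal subfamily with the same union covers each point at most twice.

Since $L\geq2R$, the closure of $I_j$ contains $[x_j,x_j+R]$ or $[x_j-R,x_j]$. At $x_i=x_j$, the spins $i,j$ lie in $\cM$, so \eqref{dyson} applies on that interval. It shows that the value of $|\varphi|^2$ at the outer endpoint is at most $(R+r)\int_{I_j}\big(|\varphi'|^2+\ip{\varphi}{V_{ij}\varphi}\big)$. The oscillation of $\varphi$ on $I_j$ is at most $(2R\int_{I_j}|\varphi'|^2)^{1/2}$. Hence
\[
\int_{I_j}|\varphi|^2\leq CR^2\int_{I_j}|\varphi'|^2+\ip{\varphi}{V_{ij}\varphi}.
\]
We sum over the subfamily, integrate over the other coordinates and sum over $i$. The claim follows from $|S|\leq\sum_i1_{\{\mathfrak r_i<R\}}$.
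\end{proof}

\subsubsection{Reduction to contact interactions}
Let $\alpha=1-\kappa R^2$, with a universal constant $\kappa\geq1$ to be chosen. Define $\sB$ by $R-\sB=(R-\sA)/\alpha$. For small $r$, we have
\[
\|\sB-\sA\|\leq C\kappa R^3,\qquad\|\sB\|\leq R/2.
\]
Consider the face $\Gamma_k=\{g_k=R,\ g_{k\pm1}>R\}$ in $\Omega_L$, where conditions on non-existent gaps are omitted. Contracting the pair $(k,k+1)$ about its midpoint produces slices in the region $\{g_k<R,\ g_{k\pm1}>R\}$. At any configuration, each particle belongs to at most one such isolated close pair. Applying \eqref{split} and \eqref{dyson} on the slices therefore gives
\begin{equation}\label{faces}
\alpha\cN\geq\sum_k\int_{\Gamma_k}\ip{\Psi}{2(R-B_k)^{-1}\Psi}.
\end{equation}

Now decompose $\Omega_L$ into the regions $Z_S=\{x:S(x)=S\}$. On $Z_S$, at least $N-2|S|$ particles have $\mathfrak r_i\geq R$. They form at most $|S|+1$ maximal runs of consecutive labels. Consider a run $i,\dots,i'$ with $m\geq3$ particles, and fix all coordinates except $x_{i+1},\dots,x_{i'-1}$. Subtracting $R$ from each gap inside the run maps the corresponding slice of $Z_S$ onto the sector of $m-2$ particles in a box of length
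\[
\ell=x_{i'}-x_i-(m-1)R.
\]
The kinetic energy of these particles is contained in $\mathcal T$. Each face of the slice lies in one of the $\Gamma_k$, and no part of a $\Gamma_k$ is used twice. So \eqref{faces} supplies all the contact terms of $\cR_{m-2,\ell}$, as well as its two wall terms. By Proposition~\ref{contact}, the run contributes at least
\[
mh'-C-p(x_{i'}-x_i),\qquad h':=h_*+pR=\pi^2+pa(\sB)-C_1R^3,
\]
times the squared norm of $\Psi$ on the slice. For $m\leq2$, this bound is trivial.

The runs occupy disjoint parts of $[0,L]$. Summing over the runs and over $S$, we obtain
\[
\mathcal T+\alpha\cN\geq Nh'-pL-C-C\int_{\Omega_L}|S(x)|\,|\Psi|^2,
\]
where $C$ does not depend on $\kappa$. By Lemma~\ref{pairs}, we can fix $\kappa$ so that the remaining energy $(1-\alpha)\cN=\kappa R^2\cN$ compensates for the last term. By \eqref{fekete}, $h'\geq\pi^2+pa-Cr^3$. Since $L=N(1+a)$ and $\pi^2-p=\pi^2/3$, we conclude that
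\[
\cE(\Psi)\geq Nh'-pL-C\geq\frac{\pi^2}3N-C(1+Nr^3).
\]
This proves Theorem~\ref{lower}, and with it Theorem~\ref{main}.\qed

\subsection{The Lieb--Liniger--Heisenberg model (proof of Theorem~\ref{thmLLH})}
The functional \eqref{LLH} is the sector energy for $V=2(c'P_A+cP_S)\delta$, with $\cM$ replaced by all of $\cK_2$. With this $\cM$, Definition~\ref{def:A} gives the matrix $\sA$ in Theorem~\ref{thmLLH}.

The proofs above take place on the sector, except for Lemma~\ref{pairs}, which we replace as in \cite[Section~5.3]{ARS2}. Fix all coordinates except $x_{k+1}$, and write $\varphi(g_k)$ for $\Psi$ on the slice $0<g_k<s=\min(R,x_{k+2}-x_k)$, with $x_{N+1}=L$. Then
\[
\int_0^s|\varphi|^2\leq2R|\varphi(0)|^2+2R^2\int_0^s|\varphi'|^2,\qquad|\varphi(0)|^2\leq\frac r2\ip{\varphi(0)}{(c'P_A+cP_S)\varphi(0)}.
\]
Integrating over the other coordinates and summing over $k$ gives the statement of Lemma~\ref{pairs}. The rest of the proof is unchanged.\qed

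\end{document}
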